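\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
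\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title[Generators of twisted rational loop groups]
{Simple elements generate twisted rational loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the group of rational loops in a connected complex reductive group, subject to any reality condition and twisted by any involution, is generated by simple elements, which are explicit loops with values in a torus. This extends the theorem of Terng and Wang from $\U(n)/\OO(n)$ to all compact and noncompact symmetric spaces, and it proves a conjecture of Donaldson, Fox and Goertsches without their hypothesis on the representation. The factors may need poles that the given loop does not have. For a simply connected irreducible compact symmetric space, we show that new poles can be avoided for all loops with one pair of imaginary poles exactly when the space has rank at least two and is not Hermitian. As an application we reduce the known generating set for the transformations of flat Lagrangian immersions and Egoroff nets.
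\end{abstract}

\maketitle

\section{Introduction}

Many classical transformations of submanifolds, among them those of B\"acklund, Darboux and Ribaucour, are dressing actions of rational loops. The action of a loop with few poles can be found by residue calculus. A generating set made of such loops therefore reduces every rational dressing to an iteration of explicit steps. We begin with the terminology.

Let $G$ be a connected complex reductive group and $\tau$ an antiholomorphic involution of $G$. Let $\sigma$ be a holomorphic automorphism with $\sigma^2=1$ that commutes with $\tau$. The \emph{twisted rational loop group} $\La^{\tau,\sigma}_{-,m}(G)$ consists of the rational maps $g$ from $\C P^1$ to $G$ with
\begin{equation}\label{real}
\tau(g(\bar\la))=g(\la),\qquad \sigma(g(-\la))=g(\la),\qquad g(\infty)=e .
\end{equation}
Omitting the middle condition gives the untwisted group $\La^{\tau}_{-,m}(G)$. Call $H\in\fg$ \emph{integral} if $\exp(2\pi iH)=e$, and write $x^H=\exp(H\log x)$ for $x\in\C^*$. When $U=G^\tau$ is compact, the basic loops are
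\begin{equation}\label{pz}
p_{z,H}(\la)=\Big(\frac{\la-z}{\la-\bar z}\Big)^{H},\qquad z\in\C\setminus\R,\quad H\in i\fu\ \text{ integral}.
\end{equation}

Uhlenbeck \cite{Uh} proved that these generate the untwisted group for $\U(n)$. Terng and Wang \cite[Theorem 3.6]{TW} found generators of the twisted group for $\U(n)/\OO(n)$ and applied them to flat Lagrangian immersions and Egoroff nets. Donaldson, Fox and Goertsches \cite{DFG} treated $\SO(n)$, $G_2$ and the conformal symplectic group, the symmetric spaces of the first two, and $\mathrm{CSp}(n)/\U(n)$. They left the complex and quaternionic Grassmannians open. They also conjectured that the $p_{z,H}$ generate the untwisted group whenever $G$ is given by an orthogonal representation, and they expected that otherwise $G$ would have to be enlarged by the scalars. For noncompact reality conditions, Goertsches \cite{Go} found generators that include nilpotent loops. Wang, Goertsches and Wang \cite{WGW} then used auxiliary poles to show that loops built from projections suffice for the untwisted groups of $\GL(n,\C)$, $\GL(n,\R)$ and $\U(p,q)$.

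These results are proved one matrix group at a time. Here we treat all triples $(G,\tau,\sigma)$ together, and we obtain the following.

\smallskip
(1) For every $(G,\tau,\sigma)$, the group $\La^{\tau,\sigma}_{-,m}(G)$ is generated by the simple elements \eqref{simple}. Equivalently, it is generated by the loops that take their values in a torus (Theorem \ref{main}).

\smallskip
(2) For every compact symmetric space $U/K$, with $\fu=\fk+\fp$, the generators are the $p_{is,H}$ with $s>0$, $H\in i\fp$, and the products $p_{z,H}\,p_{-z,\sigma H}$ with $z^2\notin\R$, $[H,\sigma H]=0$. This covers all Grassmannians and all exceptional spaces.

\smallskip
(3) For every compact connected $U$, the $p_{z,H}$ generate $\La^\tau_{-,m}(G)$ (Corollary \ref{untw}). So the conjecture of \cite{DFG} holds for every representation, and no enlargement by scalars is needed, even for $\SU(2)$.

\smallskip
(4) Let $U$ be compact and simply connected and $U/K$ irreducible. The $p_{is,H}$ with a fixed $s$ generate all loops with poles only at $\pm is$ if and only if $U/K$ has rank at least two and is not Hermitian (Theorem \ref{nonew}). So the auxiliary poles in our factorizations cannot be avoided in general.

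\smallskip
(5) For $\U(n)/\OO(n)$, the generators $f_{z,\pi}$ of \cite{TW}, which depend on an arbitrary Hermitian projection $\pi$, can be replaced by one diagonal loop for each $z$ (Corollary \ref{unon}).

\smallskip
Section 2 defines the simple elements and reduces the problem to simply connected groups. Section 3 is the core of the proof and treats $\SU(2)/\SO(2)$ by a computation with quaternionic polynomials. Section 4 passes to all compact symmetric spaces, and Section 5 to all real forms. The last section proves (4) and (5).

\section{Simple elements and reduction to simply connected groups}

We define the generators, state the main theorem, and remove the center and the fundamental group from the problem.

Write $\La(G)=\La^{\tau,\sigma}_{-,m}(G)$, and use the letters $\tau,\sigma$ also for the induced maps of $\fg$. The Klein four-group $\Gamma=\{1,\sigma,\tau,\sigma\tau\}$ acts on $G$, and it acts on $\C$ by $\sigma z=-z$, $\tau z=\bar z$. The first two conditions in \eqref{real} say that $g$ is $\Gamma$-equivariant. A \emph{pole} of $g$ is a point where $g$ is not regular as a map into $G$. The set of poles is $\Gamma$-invariant.

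Let $z\ne0$ have stabilizer $\Gamma_z$. Let $H$ be integral and fixed by $\Gamma_z$, with $[H,\gamma H]=0$ for all $\gamma\in\Gamma$. The loop
\begin{equation}\label{simple}
q_{z,H}(\la)=\prod_{\gamma\in\Gamma/\Gamma_z}\Big(1-\frac{\gamma z}{\la}\Big)^{\gamma H}\ \in\ \La(G)
\end{equation}
is called a \emph{simple element}. Its poles lie in $\Gamma z\cup\{0\}$. Let $\cs(G)$ be the subgroup generated by the simple elements.

If $U=G^\tau$ is compact, then integrality and $[H,\tau H]=0$ force $\tau H=-H$. The nontrivial simple elements are then exactly those in (2) above. They have no pole at $0$.

\begin{lem}\label{toral}
Every loop in $\La(G)$ with values in a torus of $G$ lies in $\cs(G)$.
\end{lem}

\begin{proof}
The smallest torus $T$ containing the values of $g$ is $\Gamma$-stable. Since $T\cong(\C^*)^r$ and $g(\infty)=e$, there is a unique finite factorization $g=\prod_{z\ne0}(1-z/\la)^{H_z}$ with integral $H_z$ in the Lie algebra of $T$. Uniqueness gives $H_{\gamma z}=\gamma H_z$. Now group the factors by orbits.
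\end{proof}

We call such loops \emph{toral}. Simple elements are toral, so $\cs(G)$ is also the group generated by the toral loops. In particular $\cs(G)$ is normalized by the constants in $G^\Gamma$, and a $\Gamma$-equivariant homomorphism $G_1\to G$ maps $\cs(G_1)$ into $\cs(G)$.

\begin{thm}\label{main}
For every $(G,\tau,\sigma)$ the simple elements generate $\La^{\tau,\sigma}_{-,m}(G)$.
\end{thm}

The proof is completed in Section 5. The untwisted statement is a special case. Indeed, the map
\begin{equation}\label{swap}
g(\la)\longmapsto (g(\la),g(-\la))
\end{equation}
identifies $\La^\tau_{-,m}(G)$ with $\La(G\times G)$, where $\sigma$ exchanges the two factors. Toral loops correspond to toral loops, which gives the following.

\begin{cor}\label{untw}
For every $(G,\tau)$ the toral loops generate $\La^\tau_{-,m}(G)$. If $G^\tau$ is compact, the loops \eqref{pz} generate it.
\end{cor}

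\head{The local structure at a pole}

We use the Cartan decomposition of Bruhat and Tits in the following form.

\begin{thm}[{\cite[(4.4.3)]{BT}; see also \cite{Na}}]\label{cartan}
Let $k=\R$ or $\C$. Let $\co$ be the ring of convergent power series in $t$ over $k$, and $\ck=\co[t^{-1}]$. Let $G_0$ be a connected reductive $k$-group and $A$ a maximal $k$-split torus. Then every element of $G_0(\ck)$ has the form $g_1t^Hg_2$, with $g_1,g_2\in G_0(\co)$ and $H$ a cocharacter of $A$.
\end{thm}

The usual statement is for formal series. It implies this one, because $t^{-H}h^{-1}g_1t^H$ is regular whenever $h\in G_0(\co)$ agrees with $g_1$ to sufficiently high order.

Fix a $\Gamma$-stable compact real form $\fu$ of $\fg$. Let $\fu_{\epsilon\delta}$ be the subspace of $\fu$ where $\sigma=\epsilon$ and $\tau=\delta$. Choose a maximal abelian subspace of $\fu_{--}$ and enlarge it to a maximal abelian subspace of $\fu_{--}+\fu_{+-}$. The result is $\Gamma$-stable. Add to it a $\sigma$-stable Cartan subalgebra of its centralizer in $\fu_{++}+\fu_{-+}$. This gives a $\Gamma$-stable maximal torus of $G$ containing a maximal split torus of the real form $G^\tau$. The same can be done for $G^{\sigma\tau}$.

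\begin{pro}\label{sc}
Let $\tilde G$ be the universal cover of the derived group $G'$ of $G$. If $\La(\tilde G)=\cs(\tilde G)$, then $\La(G)=\cs(G)$.
\end{pro}

\begin{proof}
For $g\in\La(G)$ and $z\in\C$, let $\kappa_z(g)\in\pi_1(G)$ be the class of the restriction of $g$ to a small positive circle about $z$. It is additive in $g$ and vanishes where $g$ is regular, and $\sum_z\kappa_z(g)=0$. If it vanishes at $z$, it vanishes on $\Gamma z$.

Let $z\neq0$. If $z$ is real, apply Theorem \ref{cartan} to $G^\tau$ with $t=\la-z$. If $z$ is imaginary, apply it to $G^{\sigma\tau}$ with $t=i(\la-z)$. Otherwise apply it to $G$ over $\C$. In each case take $A$ inside a $\Gamma$-stable maximal torus. The resulting $H$ defines a simple element $q_{z,H}$, and $\kappa_z(q_{z,H})=\kappa_z(g)$. So after multiplying $g$ by simple elements we may assume that $\kappa_z(g)=0$ for all $z\ne0$. Then $\kappa_0(g)=0$ too.

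The image of $g$ in the torus $G/G'$ now has no poles, so $g$ takes values in $G'$. Since $\pi_1(G')\to\pi_1(G)$ is injective, $g$ lifts, away from its poles, to a map $\tilde g$ into $\tilde G$ with $\tilde g(\infty)=e$. The lift is rational because the covering is finite, and it is equivariant because it is unique. Thus $\tilde g\in\cs(\tilde G)$ and $g\in\cs(G)$.
\end{proof}

\section{Loops for $\SU(2)/\SO(2)$}

In this section $G=\SL(2,\C)$, $\tau(A)=(A^*)^{-1}$ and $\sigma(A)=(A^T)^{-1}$. We factor the loops that serve as building blocks in Section 4.

For $s>0$ put $t=(\la-is)/(\la+is)$. For real orthogonal projections $\pi,\pi'$ of rank one, let
\begin{equation}\label{b}
b_{s,\pi,\pi'}=t^{-1}(t\pi+\pi^\perp)(t\pi'+\pi'^\perp)\ \in\ \La(G).
\end{equation}
The two linear factors lie in the loop group of $\U(2)$, but not in that of $\SU(2)$.

\begin{thm}\label{rankone}
Every $b_{s,\pi,\pi'}$ is a product of simple elements of $\La(\SL(2,\C))$.
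\end{thm}

\head{Quaternionic polynomials}

Let $\F$ be the field of real matrices $\left(\begin{smallmatrix}a&-b\\ b&a\end{smallmatrix}\right)$. It is a copy of $\C$, with $\bar u=u^T$ and $|u|^2=\det u$. Put
\[
y=-\frac i\la\diag(1,-1),\qquad\text{so that}\qquad yu=\bar uy\quad(u\in\F),\qquad y^2=-\la^{-2}.
\]
By a \emph{polynomial} we mean a matrix $g=1+c_1y+\dots+c_dy^d$ with $c_j\in\F$. Its adjugate $g^\#$ is the polynomial obtained by conjugating the even coefficients and negating the odd ones. Moreover $g(\bar\la)^*=g(-\la)^T=g^\#(\la)$, so $g^2/\det g\in\La(G)$.

From now on we work in $\PGL(2,\C(\la))$, where the polynomials form a group. The group $\La(G)$ embeds in $\PGL(2,\C(\la))$ because its elements are normalized at $\infty$. If two polynomials $g,h$ are equal there, then $gh^\#$ is a real polynomial in $y^2$. So the parity of the degree is well defined. On elements of even degree, the leading coefficient gives a homomorphism $\chi$ to $\F^*/\R^*$. The determinant is well defined up to squares.

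Write $[u]=1+uy$ for $u\in\F^*$, and call these elements \emph{letters}. Then $[u]^{-1}=[-u]$. If $|u|=s$, then $u\diag(1,-1)=s(2\pi-1)$ for a real projection $\pi$ of rank one, and $[u]$ is a scalar multiple of $t\pi+\pi^\perp$. Hence the loops \eqref{b} are the products $[u][u']$ with $|u|=|u'|=s$. Since $[u][v]=1+(u+v)y+u\bar vy^2$, we have
\begin{equation}\label{perm}
[u][v]=[\omega\bar v][\omega\bar u],\qquad \omega=\frac{u+v}{\bar u+\bar v},
\end{equation}
whenever $u+v\ne0$. This is the $2\times2$ case of the permutability formula of Terng and Uhlenbeck \cite{TU}.

Below, $P$ and $Q$ denote real polynomials in a variable $Y$ with constant term $1$, and $\xi$ denotes an element of $\F$ of modulus $1$. We use two subgroups.
\begin{itemize}
\item $\ct$ is generated by all squares $P(\xi y)^2$ and $k_c^2$, where $k_c=1+cy^2$ and $c\in\F$.
\item $\ce$ is generated by all $P(\xi y)$ with $P$ of even degree.
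\end{itemize}
The generators of $\ct$, divided by the determinants of $P(\xi y)$ and $k_c$ respectively, are toral loops. So $\ct\subset\cs(G)$. Conjugation by elements of $\F$ of modulus $1$ replaces $y$ by an arbitrary $\xi y$ and preserves $\ct$. Also $\chi$ is trivial on $\ce$. We must show that $[u][u']\in\ct$ when $|u|=|u'|$.

We have $Q(-\xi y)=Q(\xi y)^{-1}$, and $Q(\xi y)$ is scalar if $Q$ is an even function. So the coset $\ct P(\xi y)$ does not change if we delete from $P$ a factor that is a square or an even function, or if we replace a factor $Q(Y)$ by $Q(-Y)$. These operations preserve the parity of the degree and do not raise the degree. They can be used to make $P$ \emph{stable}, meaning that all its roots have negative real part.

\begin{lem}\label{pencil}
If $P$ has even degree, the coset $\ct P(\xi y)$ does not depend on $\xi$.
\end{lem}

\begin{proof}
We use induction on the degree, the case of degree $0$ being trivial. We may assume that $P$ is stable of positive degree, so that all its coefficients are positive. Let $P_0$ and $P_1$ be its even and odd parts. The function $P_1/P_0$ is positive on $(0,\infty)$ and tends to $0$ at both ends. It therefore attains a maximum $1/r$ at some $Y_0>0$, and
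\[
P_0-rP_1=(1-Y/Y_0)^2Q,\qquad \deg Q=\deg P-2 .
\]
By induction the lemma holds for $P_0-rP_1$.

Put $x=P_1(y)P_0(y)^{-1}$ and $\langle u\rangle=1+ux$. Then $\langle a\xi\rangle=(P_0+aP_1)(\xi y)$ for real $a$. Thus $\langle u\rangle^{-1}=\langle-u\rangle$ and $\langle u\rangle^2\in\ct$ for every $u$, and
\begin{equation}\label{radius}
\langle u\rangle\langle u'\rangle\in\ct\qquad\text{if } |u|=|u'|=r .
\end{equation}
We need the same statement for modulus $1$, so assume $r\neq1$.

Since $xu=\bar ux$, formula \eqref{perm} also holds for the $\langle u\rangle$. For $|u|=r$ it gives
\[
\langle u\rangle\langle1\rangle=\langle\omega(u)\rangle\langle M(u)\rangle,\qquad
M(u)=r^2\,\frac{u+1}{u+r^2},\qquad \omega(u)=\frac{uM(u)}{r^2},
\]
where $|M(u)|=r$ and $|\omega(u)|=1$. Put $\omega_1=\omega(u)$, $\omega_2=\omega(M(u))$ and $u''=M(M(u))$. Then $\langle u\rangle\langle1\rangle^2=\langle\omega_1\rangle\langle\omega_2\rangle\langle u''\rangle$. As $\langle r\rangle$ commutes with $\langle1\rangle$, \eqref{radius} yields
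\[
\langle\omega_1\rangle\langle\omega_2\rangle
=\big(\langle u\rangle\langle r\rangle\big)\,\langle1\rangle^2\,\big(\langle u''\rangle\langle r\rangle\big)^{-1}\in\ct .
\]
Hence $\ct\langle\omega_1\rangle=\ct\langle\omega_2\rangle$.

The relation $\ct\langle\xi\rangle=\ct\langle\xi'\rangle$ on the unit circle is invariant under rotations. So the ratios $\xi/\xi'$ of related points form a subgroup of the circle, and this subgroup contains $\omega_1/\omega_2=u/M(M(u))$. This ratio is continuous in $u$ and equals $1$ at the fixed point $u=r$ of $M$. It is not constant, because $M'(r)=(r-1)/(r+1)\ne\pm1$. So the subgroup contains an arc, and it is the whole circle.
\end{proof}

\begin{lem}\label{square}
An element of $\ce$ whose determinant is a square lies in $\ct$.
\end{lem}

\begin{proof}
If $P$ and $Q$ have even degree, Lemma \ref{pencil} gives
\[
\ct P(y)Q(\xi y)=\ct P(\xi y)Q(\xi y)=\ct(PQ)(y).
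\]
So each $g\in\ce$ satisfies $\ct g=\ct P(y)$ for some $P$, which we may take stable. If $\det g$ is a square, then so is $\det P(y)=P(i/\la)P(-i/\la)$. These two factors have no common zero, so every root of $P$ has even multiplicity. Then $P$ is the square of a real polynomial, and $g\in\ct$.
\end{proof}

\head{Cosets of $\ce$}

\begin{lem}\label{letters}
If $\ell$ is a product of an even number of letters, then $\ce\ell$ depends only on $\chi(\ell)$.
\end{lem}

\begin{proof}
Note that $\ce[u]=\ce[au]$ for $a\in\R^*$. First let $\ell$ have two letters. If $\chi(\ell)$ is trivial, then $\ell\in\ce$. Otherwise represent $\chi(\ell)$ by a nonreal $\zeta$ with $|\zeta|=1$. Then $\ce\ell$ is one of the cosets $C(v)=\ce[\zeta v][v]$, $v\in\F^*$. For $a\in\R^*$, formula \eqref{perm} gives
\[
[a\zeta v][v]=[\rho(a)\zeta v][a\rho(a)v],\qquad \rho(a)=\frac{a\zeta+1}{a+\zeta},\qquad|\rho(a)|=1 .
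\]
Hence $C(v)=C(a\rho(a)v)$. The group of all $m\in\F^*$ with $C(mv)=C(v)$ for every $v$ therefore contains $a\rho(a)$, and so it contains $\rho(a)^2/\rho(a^2)$. This last number has modulus $1$, equals $1$ at $a=1$, and tends to $\zeta$ as $a\to\infty$. So the group contains the unit circle. It then contains every $a$ and equals $\F^*$. Thus $C$ is constant.

In a longer word $[u_1][u_2][u_3]\cdots$ we may now replace $[u_1][u_2]$ by a product $[u][-u_3]$ with the same value of $\chi$. This removes two letters and changes neither the coset nor $\chi$.
\end{proof}

\begin{lem}\label{kc}
If $c\in\F\setminus\R$, then $\ce k_c^2=\ce\ell$ for a product $\ell$ of an even number of letters.
\end{lem}

\begin{proof}
Call $f=1+by+cy^2$ \emph{admissible} if $c\neq0$ and
\[
\det f=(1+cy^2)(1+\bar cy^2)-|b|^2y^2
\]
has no real root as a polynomial in $y^2$. The $k_c$ in the statement are admissible. For admissible $f$ and $u\in\F^*$, put $\Delta=|u|^2+\bar bu+c$. Then $\Delta\ne0$, since otherwise $\det f$ would vanish at $y^2=|u|^{-2}$. Comparing coefficients gives
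\begin{equation}\label{move}
[u]f=f'[u'],\qquad u'=u\,\frac{\bar\Delta}{\Delta},\qquad f'=1+(b+u-u')y+\bar c\,\frac{\Delta}{\bar\Delta}\,y^2 .
\end{equation}
Here $\det f'=\det f$, so $f'$ is admissible. The leading coefficient of $f'$ tends to $c$ as $u\to0$ and to $\bar c$ as $u\to\infty$.

We claim that $\ce f$ contains a product of an even number of letters. If $c$ is real, then $f\in\ce$. If not, take a real $u>0$ so small that the leading coefficient of $f'$ is not real. Apply \eqref{move} again with a real $v>0$, to get $[v]f'=f''[v']$. By the two limits above and continuity, we can choose $v$ so that $f''$ has real leading coefficient. Then $[v][u]f=f''[v'][u']$, and both $[v][u]$ and $f''$ lie in $\ce$. This proves the claim.

So $\ce k_c^2=\ce\ell_1k_c$ for an even product $\ell_1$ of letters. By \eqref{move}, $\ell_1k_c=f\ell_2$ with $f$ admissible and $\ell_2$ an even product of letters. Apply the claim to $f$.
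\end{proof}

\begin{proof}[Proof of Theorem \ref{rankone}]
Let $|u|=|u'|$. Choose a nonreal $c\in\F$ with $c^2=\pm u\bar u'$. Then $\chi(k_c^2)=\chi([u][u'])$, so Lemmas \ref{kc} and \ref{letters} give $[u][u']k_c^{-2}\in\ce$. The determinant of this element is a square, so it lies in $\ct$ by Lemma \ref{square}. Since $k_c^2\in\ct$, we get $[u][u']\in\ct$.
\end{proof}

\section{Generators for compact symmetric spaces}

Throughout this section $U=G^\tau$ is compact, $K=U^\sigma$ and $\fu=\fk+\fp$. A loop in $\La(G)$ is bounded on $\R$, so it has no real poles. We first remove the imaginary poles. We then use loops with imaginary poles to move any other pole into a torus.

\head{Poles on the imaginary axis}

Call $(G,\sigma)$ \emph{irreducible} if $G$ is semisimple and simply connected, $\sigma\neq1$, and $\fg$ has no $\sigma$-stable ideals other than $0$ and $\fg$. In that case the real form $G_0=G^{\sigma\tau}$ has a simple Lie algebra $\fg_0=\fk+i\fp$, with Cartan involution $\tau$.

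Let $\fa\subset i\fp$ be maximal abelian. Let $\fg_\alpha\subset\fg_0$ be the restricted root spaces, and let $\theta$ be the highest restricted root. For $0\neq X\in\fg_\alpha$, a positive multiple $X_1$ of $X$ belongs to an $\mathfrak{sl}_2$-triple $(X_1,\alpha^\vee,-\tau X_1)$. This triple defines a homomorphism $\phi_X:\SL(2,\C)\to G$, which is equivariant for the involutions of Section 3. In particular $\alpha^\vee$ is integral.

\begin{lem}\label{lattice}
If $(G,\sigma)$ is irreducible, the Weyl conjugates of $\theta^\vee$ generate the lattice of integral elements of $\fa$.
\end{lem}

\begin{proof}
Let $H$ be a shortest vector in a coset of the sublattice that they generate. If some root has absolute value at least $2$ on $H$, then $\alpha(H)\ge2$ for some Weyl conjugate $\alpha$ of $\theta$. Then $H-\alpha^\vee$ is shorter, which is impossible. So $\ad H$ has eigenvalues in $\{0,\pm1\}$, that is, $H$ is zero or minuscule. A minuscule coweight never lies in the coroot lattice of $\fg$. As $G$ is simply connected, $H=0$.
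\end{proof}

For $s>0$, let $\Omega_s\subset\La(G)$ be the group of loops with no poles other than $\pm is$. The next proposition is a version of the generation of polynomial loop groups by subgroups of rank one; compare \cite[\S5.2]{PS} and \cite{Mi}.

\begin{pro}\label{imag}
Let $(G,\sigma)$ be irreducible. Then $\Omega_s$ is generated by the $K$-conjugates of the loops $\phi_X(b_{s,\pi,\pi'})$, $0\ne X\in\fg_\theta$. For each $g\in\La(G)$ there is an $h\in\Omega_s$ such that $h^{-1}g$ is regular at $\pm is$.
\end{pro}

\begin{proof}
Let $B\subset\Omega_s$ be the subgroup generated by these conjugates. In the coordinate $t=(\la-is)/(\la+is)$, the map $\la\mapsto-\bar\la$ is complex conjugation. So expansion at $is$ embeds $\La(G)$ in $G_0(\ck)$, with $k=\R$ in Theorem \ref{cartan}. We claim that
\begin{equation}\label{cell}
G_0(\co)\,t^{\theta^\vee}\subset B\,G_0(\co).
\end{equation}

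Let $\fg_0=\bigoplus_{|m|\le2}\fg(m)$ be the grading by $\ad\theta^\vee$, so that $\fg(2)=\fg_\theta$. Let $P\subset G_0$ be the parabolic subgroup with Lie algebra $\bigoplus_{m\le0}\fg(m)$. Since $G_0=KP$, every element of $G_0(\co)$ can be written as
\[
c\,\exp(tX)\,\exp\big(tY+O(t^2)\big)\,p,\qquad c\in K,\quad X\in\fg_\theta,\quad Y\in\bigoplus_{m\le1}\fg(m),\quad p\in P .
\]
The last two factors fix the coset $t^{\theta^\vee}G_0(\co)$, and $K$ normalizes $B$. So it suffices to consider $\exp(tX)t^{\theta^\vee}$. This is the image of $\left(\begin{smallmatrix}t&a\\0&t^{-1}\end{smallmatrix}\right)$, with $a\in\R$, under $\phi_X$ (under any such homomorphism if $X=0$). Take $\pi=\diag(1,0)$, and let $\pi'$ have kernel spanned by $(a,1)^T$. Then
\[
b_{s,\pi,\pi'}^{-1}\begin{pmatrix}t&a\\0&t^{-1}\end{pmatrix}
=(t^{-1}\pi'+\pi'^\perp)\begin{pmatrix}t&a\\0&1\end{pmatrix}
\]
is regular at $t=0$ and has determinant $1$. This proves \eqref{cell}.

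Thus $BG_0(\co)$ is stable under right multiplication by $G_0(\co)$ and by $t^{\theta^\vee}$. The Weyl group is represented in $K$, and $-\theta^\vee$ is conjugate to $\theta^\vee$. So Lemma \ref{lattice} and Theorem \ref{cartan} give $BG_0(\co)=G_0(\ck)$. Hence for each $g\in\La(G)$ there is an $h\in B$ with $h^{-1}g$ regular at $is$, and therefore at $-is$. If $g\in\Omega_s$, then $h^{-1}g$ has no poles at all, and $g=h$.
\end{proof}

\head{Poles off the axes}

Let $\ci\subset\cs(G)$ be the subgroup generated by all $p_{is,H}$ with $s>0$ and $H\in i\fp$ integral.

\begin{lem}\label{jets}
Suppose that $\fp$ generates the Lie algebra $\fu$, and let $w^2\notin\R$. Then every holomorphic germ at $w$ with values in $G$ agrees, to any prescribed order, with some element of $\ci$.
\end{lem}

\begin{proof}
Let $R_n=\C[\la]/(\la-w)^n$ and $\beta_s=(\la-is)/(\la+is)$. We have
\[
\partial_s\log\beta_s=\frac{-2i\la}{\la^2+s^2}.
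\]
For distinct $s_1,\dots,s_{2n}>0$, the fractions $1/(\la^2+s_j^2)$ are linearly independent over $\R$ in $R_n$. Indeed, a real combination of them is a function of $\mu=\la^2$ with numerator of degree less than $2n$. If it is zero in $R_n$, this numerator vanishes to order $n$ at both $w^2$ and $\bar w^2$, and so it is zero.

Hence the products $\beta_{s_1}\cdots\beta_{s_{2n}}$ contain an open subset of the connected group $R_n^*$, and the $\beta_s$ generate $R_n^*$. So the image of $\ci$ in $G(R_n)$ contains $\exp(fH)$ for all $f\in R_n$ and all integral $H\in i\fp$. These $H$ span $i\fp$, because each maximal abelian subspace of $\fp$ is the Lie algebra of a torus. The elements $fH$ therefore generate the Lie algebra $\fg\otimes R_n$ of the connected group $G(R_n)$, and their one-parameter subgroups generate $G(R_n)$.
\end{proof}

\begin{thm}\label{compact}
If $G$ is semisimple and simply connected and $G^\tau$ is compact, then $\La(G)=\cs(G)$.
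\end{thm}

\begin{proof}
The pair $(G,\sigma)$ is a product of irreducible pairs and of simple groups on which $\sigma=1$. For a factor of the second kind, the loops are the $g(\la^2)$ with $g\in\La^\tau_{-,m}(G)$. By \eqref{swap} this case follows from that of the irreducible pair $G\times G$. So assume that $(G,\sigma)$ is irreducible. Then $\fp$ generates $\fu$.

Let $g\in\La(G)$ have a pole $w$ with $w^2\notin\R$. By Theorem \ref{cartan}, near $w$ we can write $g=g_1(\la-w)^Hg_2$, with $g_1,g_2$ regular and $H$ a cocharacter of a $\Gamma$-stable maximal torus. By Lemma \ref{jets}, choose $h\in\ci$ agreeing with $g_1$ to high order. Then $q_{w,H}^{-1}h^{-1}g$ is regular at $w$, and hence on $\Gamma w$. Any new poles are imaginary. Repeating this step, we may assume that all poles of $g$ are imaginary.

By Proposition \ref{imag}, $g$ is now a product of $K$-conjugates of loops $\phi_X(b_{s,\pi,\pi'})$. These lie in $\cs(G)$ by Theorem \ref{rankone}.
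\end{proof}

\section{Generators for arbitrary real forms}

We now complete the proof of Theorem \ref{main}. The remaining step is to factor unipotent loops. For the untwisted groups of $\GL(n,\C)$, $\GL(n,\R)$ and $\U(p,q)$ this was done in \cite{WGW}.

\begin{pro}\label{split}
Let $G$ be semisimple, and let $H\ne0$ be integral and fixed by $\Gamma$. Let $L$ be the centralizer of $H$. Then $\La(G)$ is generated by $\La(L)$ and $\cs(G)$.
\end{pro}

\begin{proof}
Let $\fg=\bigoplus\fg(m)$ be the grading by $\ad H$. Let $N_\pm$ be the unipotent groups with Lie algebras $\bigoplus_{\pm m>0}\fg(m)$. Multiplication identifies $N_-\times L\times N_+$ equivariantly with a Zariski open neighborhood of $e$. So each $g\in\La(G)$ is a product $n_-ln_+$ of rational loops in these three groups, each satisfying \eqref{real}. By symmetry it is enough to treat $n_+$.

Removing the graded components of $\log n_+$ one after another, we write $n_+$ as a product of loops $\exp(fX)$. Here $X\in\fg(m)$ with $m>0$, $\tau X=X$ and $\sigma X=\epsilon X$. The function $f$ is real rational, with $f(-\la)=\epsilon f(\la)$ and $f(\infty)=0$. Fix $X\neq0$, and let $V$ be the additive group of those $f$ for which $\exp(fX)\in\cs(G)$.

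Let $R$ be the ring of even real rational functions regular at $\infty$. For a unit $r\in R$, the map $r^H$ is a toral loop times a constant in $G^\Gamma$. So it normalizes $\cs(G)$, and $r^mV\subset V$. If $r(\infty)>0$, then all $r+j$ with $j\ge0$ are units, and
\[
\sum_{j=0}^{m-1}(-1)^{m-1-j}\binom{m-1}{j}(r+j)^m=m!\,r+c_m
\]
with a constant $c_m$ independent of $r$. Subtracting two such identities shows that the $m$th powers of units generate $R$ additively. Hence $V$ is an $R$-module. It remains to find an $f\in V$ that vanishes at $\infty$ to order exactly $2$ if $\epsilon=1$, and exactly $1$ if $\epsilon=-1$.

If $\epsilon=1$, then $\exp X\in G^\Gamma$. Take $r=1+\la^{-2}$. Then
\[
\exp((r^m-1)X)=r^H\exp(X)\,r^{-H}\exp(-X)\in\cs(G).
\]

Let $\epsilon=-1$. We use a normal triple, as in \cite{KR}. Put $X$ in an $\mathfrak{sl}_2$-triple $(X,H',Y')$ of the real form $\fg^\tau$, and let $H_1=(H'+\sigma H')/2$. Then $[H_1,X]=2X$ and $H_1\in[X,\fg^\tau]$. By Morozov's lemma there is a unique $Y$ such that $(X,H_1,Y)$ is a real triple. Uniqueness gives $\sigma Y=-Y$.

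So it suffices to work in $\SL(2,\C)$, with $\tau$ complex conjugation, $\sigma=\Ad\diag(1,-1)$ and $X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Put
\[
x=\frac{2\la}{\la^2+1},\qquad \rho=\frac{\la^2-1}{\la^2+1},\qquad\text{so that}\qquad\rho^2=1-x^2 .
\]
The loops
\[
h_1=\frac1\rho\begin{pmatrix}1&x\\x&1\end{pmatrix},\qquad
h_2=\frac1{1+x^2}\begin{pmatrix}\rho^2&2x\\-2x&\rho^2\end{pmatrix}
\]
are toral. The matrix $d=\diag(\rho/\sqrt2,\sqrt2/\rho)$ is a toral loop times a constant in $G^\Gamma$. Multiplying out gives
\[
h_2\,d\,h_1\,d^{-1}=
\begin{pmatrix}\frac{1+x^2}{\rho^3}&0\\0&\frac{\rho^3}{1+x^2}\end{pmatrix}
\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad
f=\frac{x\rho^2(4+\rho^4)}{2(1+x^2)^2}.
\]
The diagonal factor is toral, so $f\in V$. Finally $f=5/\la+O(\la^{-3})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $\dim G$. By Proposition \ref{sc} we may assume that $G$ is semisimple and simply connected.

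Suppose $\fu_{+-}\ne0$. A maximal abelian subspace of $\fu_{+-}$ is the Lie algebra of a compact torus. So it contains $iH$ for some integral $H\ne0$, and $\sigma H=\tau H=H$. The centralizer $L$ of $H$ is connected, reductive, $\Gamma$-stable and of smaller dimension. The theorem follows from Proposition \ref{split} and the induction hypothesis.

Suppose $\fu_{+-}=0$. Then $[\fu_{-+},\fu_{--}]=0$, so $\fu_{--}+[\fu_{--},\fu_{--}]$ is a $\Gamma$-stable ideal of $\fu$. On this ideal $\sigma\tau=1$, and on the complementary ideal $\tau=1$. Thus $G=G_1\times G_2$ with $G_1^\tau$ and $G_2^{\sigma\tau}$ compact. Theorem \ref{compact} applies to $G_1$. It also applies to $G_2$, because $g(\la)\mapsto g(i\la)$ maps $\La^{\tau,\sigma}_{-,m}(G_2)$ isomorphically onto $\La^{\sigma\tau,\sigma}_{-,m}(G_2)$ and preserves toral loops.
\end{proof}

\begin{rem}
The theorem does not extend to twisting by automorphisms of higher order. Let $\omega=e^{2\pi i/3}$ and $\sigma=\Ad\diag(\omega,1)$. Consider the real rational loops in $\SL(2,\C)$ with $\sigma(g(\omega\la))=g(\la)$ and $g(\infty)=e$. The coefficient of $\la^{-1}$ is additive in $g$ and is always strictly upper triangular. For a toral loop it is also semisimple, hence zero. So $\left(\begin{smallmatrix}1&1/\la\\0&1\end{smallmatrix}\right)$ is not a product of toral loops.
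\end{rem}

\section{Factorization without new poles and the $\U(n)/\OO(n)$-system}

We return to compact $U$ and the notation of Section 4. We decide when the loops in $\Omega_s$ can be factored without auxiliary poles, and then specialize our methods to the setting of \cite{TW}.

\begin{thm}\label{nonew}
Let $(G,\sigma)$ be irreducible and $s>0$. The simple elements $p_{is,H}$, $H\in i\fp$, generate $\Omega_s$ if and only if $U/K$ has rank at least two and is not Hermitian.
\end{thm}

\begin{proof}
Let $S$ be the group generated by the $p_{is,H}=t^H$. It is normalized by $K$, and $SK\cap\Omega_s=S$. Put $D=\diag(t^{1/2},t^{-1/2})$. Up to conjugation by $\SO(2)$, the loops \eqref{b} are the $b=DkD^{-1}k^{-1}$ with $k\in\SO(2)$. At $\la=0$, where $t=-1$, such a loop has the value $k^{-2}$, while $t^H$ has order at most $2$.

\smallskip
\noindent\emph{Case (i): rank at least two, not Hermitian.} For a root vector $X$, put $X^{(n)}=t^nX+t^{-n}\tau X$. By Proposition \ref{imag} and the formula for $b$, it suffices to show that $\exp X^{(1)}\in SK$ for all $X\in\fg_\theta$. For $X\in\fg_\alpha$ and integral $H\in\fa$ we have
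\begin{equation}\label{shift}
\exp X^{(\alpha(H))}=t^H\exp(X^{(0)})\,t^{-H}\in SK .
\end{equation}
Unless the restricted root system has type $C_r$ or $BC_r$ (including $B_2=C_2$), some root $\beta$ has $\theta(\beta^\vee)=1$, and we are done.

For these two types write $\theta=2e_1$. Among them, the Hermitian spaces are those with $\dim\fg_\theta=1$ (see \cite{Mo} and the tables in \cite[Chapter X]{He}). So here $\dim\fg_\theta\ge2$. Let $\fm$ be the centralizer of $\fa$ in $\fk$. Define $H_0\in\fa$ by $e_j(H_0)=1/2$ for all $j$. Then $\fm$ and the $X^{(\alpha(H_0))}$, for $X\in\fg_\alpha$ with $\alpha(H_0)$ an integer, span a finite-dimensional Lie algebra. It is the conjugate by $t^{H_0}$ of a subalgebra of $\fk$. Those of its elements whose one-parameter groups lie in $SK$ form a subalgebra $\mathfrak s$, which contains $\fm$.

Let $Z'\in\fg_\theta$, and choose a nonzero $Z\in\fg_\theta$ orthogonal to it. Take $0\ne X\in\fg_{e_1-e_2}$. By $\mathfrak{sl}_2$-theory there is a $Y\in\fg_{e_1+e_2}$ with $[X,Y]=Z$. By \eqref{shift} with $H=0$ and $H=\theta^\vee$, both $X^{(0)}$ and $Y^{(1)}$ lie in $\mathfrak s$. Hence so does their bracket $Z^{(1)}+W^{(1)}$, where $W=[\tau X,Y]\in\fg_{2e_2}$.

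The element $M=[Z',\tau Z]$ lies in $\fm$, because $Z'\perp Z$. It commutes with $W$, because $2e_2\pm2e_1$ are not roots. Since $[Z',Z]=0$, the Jacobi identity gives $[M,Z]=[Z',[\tau Z,Z]]=cZ'$ with $c\neq0$. Therefore $cZ'^{(1)}=[M,Z^{(1)}+W^{(1)}]\in\mathfrak s$, as required.

\smallskip
\noindent\emph{Case (ii): Hermitian.} For $X\in\fg_\theta$, the circle $\phi_X(\SO(2))$ is generated by the coroot of a noncompact root of $\fg_0$ \cite{Mo}. So the determinant $\psi$ of the complex isotropy representation of $K$ is nontrivial on it. The homomorphism $g\mapsto\psi(g(0))$ takes only the values $\pm1$ on $S$, but it maps the loops $\phi_X(b)$ onto the unit circle. Hence $S\neq\Omega_s$.

\smallskip
\noindent\emph{Case (iii): rank one.} By Lemma \ref{lattice}, $S$ is generated by the $t^H$ with $H\in\Ad(K)\theta^\vee$. For such $H$ we have $\Ad t^H=t^{-2}\Pi_H+O(t^{-1})$, where $\Pi_H$ is the spectral projection onto the $(-2)$-eigenspace $V_H$ of $\ad H$.

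Let $H'\neq-H$ be another such element. By the Bruhat decomposition in rank one, $V_{H'}=\Ad(n)V_H$ for some $n$ in the exponential of the sum of the positive eigenspaces of $\ad H$. So $\Pi_H$ maps $V_{H'}$ isomorphically onto $V_H$. Consequently $\Ad(t^{H_1}\cdots t^{H_m})$ has a pole of order exactly $2m$ whenever $H_{j+1}\ne-H_j$ for all $j$.

Now $\Ad\phi_X(b)$ has a pole of order at most $2$. If $\phi_X(b)$ lies in $S$, it is therefore $e$ or a single $t^H$. Its value at $\la=0$ then has order at most $2$, which fails when $k$ has infinite order.
\end{proof}

\begin{cor}
Let $U$ be simple and simply connected. If $U\neq\SU(2)$, every $g\in\La^\tau_{-,m}(G)$ is a product of loops $p_{z,H}$ in which each $z$ is a pole of $g$. For $U=\SU(2)$ this is false.
\end{cor}

\begin{proof}
A real translation of $\la$ moves any given pole to the imaginary axis. Apply Proposition \ref{imag} and Theorem \ref{nonew} to $G\times G$ by way of \eqref{swap}, and remove the conjugate pairs of poles one at a time. The symmetric space is $U$ itself. It is not Hermitian, and it has rank one only for $\SU(2)$.
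\end{proof}

Theorem \ref{nonew} concerns imaginary poles. We do not classify the twisted groups in which the poles off the axes can be removed without new ones.

\head{Flat Lagrangian immersions and Egoroff nets}

Let $G=\GL(n,\C)$, $\tau(A)=(A^*)^{-1}$ and $\sigma(A)=(A^T)^{-1}$. Then $\La(G)$ is the group $\La^{\tau,\sigma}_{-,m}(n)$ of \cite{TW}.

\begin{cor}\label{unon}
The group $\La^{\tau,\sigma}_{-,m}(n)$ is generated by the $p_{is,\pi}$, where $s>0$ and $\pi$ is a real orthogonal projection of rank one, together with the diagonal loops
\[
d_z=\diag\Big(\frac{(\la-z)(\la+\bar z)}{(\la-\bar z)(\la+z)},\,1,\dots,1\Big),\qquad z^2\notin\R .
\]
\end{cor}

\begin{proof}
Let $S'$ be the group that they generate, and let $e_{jj}$ be the diagonal matrix units. Take $k=\R$ in Theorem \ref{cartan}. Then $\GL(n,\ck)$ is generated by $\GL(n,\co)$ and $t^{\pm e_{11}}$. Each element of $\GL(n,\co)t^{\pm e_{11}}$ lies in $t^{\pm\pi}\GL(n,\co)$ for some real $\pi$ of rank one. As in the proof of Proposition \ref{imag}, it follows that $S'$ contains every loop whose poles are all imaginary.

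Lemma \ref{jets} applies, since $\fp$ generates $\fu(n)$. Choose $h\in\ci$ agreeing at $z$, to high order, with a permutation matrix that conjugates $e_{11}$ to $e_{jj}$. Since $d_z=q_{z,e_{11}}$, the loop $d_z^{-1}h^{-1}q_{z,e_{jj}}$ has only imaginary poles. So $S'$ contains $q_{z,H}$ for every diagonal integral $H$. The second paragraph of the proof of Theorem \ref{compact}, with the diagonal torus, finishes the argument.
\end{proof}

In \cite[\S4]{TW} this group acts on the solutions of the $\U(n)/\OO(n)$-system, and from these one obtains the $\partial$-invariant flat Egoroff metrics and the flat Lagrangian immersions in $\C P^{n-1}$. Up to a scalar factor, the $p_{is,\pi}$ above are the loops that give the classical Ribaucour transformations. So every rational dressing of a solution, including the complex Ribaucour transformations of \cite{TW}, is a composition of classical Ribaucour transformations and dressings by the loops $d_z^{\pm1}$.

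\end{document}
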